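# Simulated tempering with mean-energy weights: The optimal number of temperatures, including first-order transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulated tempering (ST) needs one weight per temperature, and a popular choice is the Park–Pande estimate built from mean energies. Valentim, DaSilva and Fiore (arXiv:1508.02222) found numerically, for four lattice models at phase coexistence, that this estimate works only when the number $R$ of temperatures is large enough. We determine how large, with proofs valid for any bounded Hamiltonian. Let $N$ be the energy range times the inverse-temperature range, a quantity proportional to the volume. Every system has a set of $O(\sqrt{N/\varepsilon})$ temperatures on which the unmodified Park–Pande weights reproduce the occupations, relaxation time and tunneling frequency of free-energy weights within a factor $e^{\pm\varepsilon}$. This order is optimal, whereas the standard bound requires $N/\varepsilon$. We then give a new explicit rule which attains the same accuracy on every temperature set, using mean energies at $O(\sqrt{N\ln(N/\varepsilon)})$ temperatures. Finally, we prove that no deterministic procedure based on mean energies and specific heats can improve this order.

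## I. Introduction

Local Monte Carlo dynamics becomes very slow when the relevant configurations are separated by free-energy barriers, as at a first-order transition. Multicanonical sampling [1], the Wang–Landau method [2], parallel tempering [3] and simulated tempering (ST) [4] all address this difficulty. In ST a single copy of the system moves through a set of $R$ temperatures. It visits them equally often only if each is weighted by its free energy, which is not known beforehand.

The weights can be obtained from transfer matrices [5] or learned from histograms [6]. Park and Pande (PP) [7] proposed instead to integrate the mean energy with the trapezoidal rule, and their formula also underlies a common on-the-fly scheme [8]. Valentim, DaSilva and Fiore [9] tested it at first-order transitions, with temperatures selected by the equal-frequency protocol of Ref. [10]. Free-energy weights produced tunneling already for $R=3$, while the PP weights required more temperatures. They noted that the minimum $R$ may depend on the system size, but left that dependence open.

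The same quadrature has been studied as thermodynamic integration. Its error is controlled by the relative entropies between neighboring ensembles [11,12]. For equal steps in inverse temperature the resulting bound is of order $V/R$, where $V$ is the volume, so it guarantees good weights only for $R\propto V$. Adaptive spacing and a specific-heat correction [12], as well as polynomial fits [13], reduce the error in practice. Their usual error estimates involve higher derivatives of the mean energy, which grow as powers of $V$ at a first-order transition. If one uses only that the mean energy is monotone, $n$ evaluations give a worst-case error of order $V/n$ for deterministic rules [14] and $V/n^{3/2}$ for randomized ones [15]. Schedules with about $\sqrt V$ temperatures, up to logarithms, are known in approximate counting [16], where the optimal number of samples has recently been found [17]. Those methods use exponential averages of the energy rather than its mean.

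Three questions therefore remain. How many temperatures do the PP weights need, and where should they be placed? Can mean energies be turned into better weights? What is the limit of any such method? Theorems 1, 2 and 3 answer them in this order. The two resulting laws, $\sqrt{V/\varepsilon}$ for the PP formula and $\sqrt{V\ln(V/\varepsilon)}$ for the best mean-energy rule, come with matching lower bounds. To our knowledge both are new. The work is analytical, and no simulations are reported.

## II. Simulated tempering and mean-energy weights

### A. Notation and the measure of error

Let $T_1<\dots<T_R$, $\beta_i=1/k_BT_i$ and $\ell=\beta_1-\beta_R$. Suppose that the Hamiltonian $\mathcal H$ takes values in a known interval $[E_-,E_+]$, and define

$$t=\frac{\beta_1-\beta}{\ell},\qquad x=\ell(\mathcal H-E_-),\qquad N=\ell(E_+-E_-).$$

A temperature set is then a sequence $0=t_1<\dots<t_R=1$. The thermodynamics is contained in

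$$Z(t)=\int_0^N e^{tx}\,d\nu(x),\qquad \varphi=\ln Z,\qquad u=\varphi',\tag{1}$$

where $\nu$ is proportional to the distribution of $x$ at $T_1$. By a *system* we mean any nonzero finite positive measure $\nu$ on $[0,N]$.

In terms of the mean energy $U$ and the heat capacity $C$, one has $u=\ell(U-E_-)$ and $u'=\ell^2k_BT^2C$. Thus $u$ is nondecreasing and $0\le u\le N$ for all real $t$. We also use

$$A=u(1)-u(0)=(\beta_1-\beta_R)(U_R-U_1)\le N,$$

and discard the trivial case $A=0$.

The free-energy weights are $g_i=-\varphi(t_i)-t_i\ell E_-$, up to a common constant. Approximate weights replace $\varphi$ by an estimate $\hat\varphi$. The PP estimate is

$$\hat\varphi(t_{i+1})-\hat\varphi(t_i)=\tfrac12(t_{i+1}-t_i)\,[u(t_i)+u(t_{i+1})].\tag{2}$$

We measure the error by

$$\mathcal E=\max_i\delta_i-\min_i\delta_i,\qquad \delta_i=\hat\varphi(t_i)-\varphi(t_i).$$

The stationary probability of $T_i$ is proportional to $e^{-\delta_i}$. Hence $e^{\mathcal E}$ is exactly the ratio between the largest and smallest occupations.

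The same quantity controls the dynamics, by a standard comparison argument (see, e.g., Ref. [18]). Consider the reversible form of ST, in which each step proposes either a configuration change or a temperature change, symmetrically, and accepts it by the Metropolis rule. Passing from free-energy weights to approximate ones multiplies each stationary probability by a factor in an interval $[r_-,r_+]$ that contains $1$ and has $r_+/r_-=e^{\mathcal E}$. The equilibrium flow between two states is the proposal probability times the smaller of their stationary probabilities. Every flow, every Dirichlet form and every variance $\min_c\langle(F-c)^2\rangle$ therefore changes by a factor in $[r_-,r_+]$.

The spectral gap is the minimum of the Dirichlet form divided by the variance. The stationary frequency of passages between two disjoint sets of states, such as two phases, is their capacity. This is the minimum of the Dirichlet form over functions equal to $0$ on one set and $1$ on the other [19]. Consequently, **the occupations, exchange frequencies, spectral gap and tunneling frequency all lie within a factor $e^{\pm\mathcal E}$ of their values with free-energy weights on the same set.**

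### B. Temperature sets for the Park–Pande weights

We label temperatures by

$$s(t)=t+\frac{u(t)-u(0)}{A}\in[0,2].\tag{3}$$

This is the fraction of the inverse-temperature range already covered, plus the fraction of the mean-energy change. Our basic set has equal steps in $s$. A step of length at most $d$ in $s$ satisfies

$$\Delta t\,\Delta u\le Ad^2/4.\tag{4}$$

The product $\Delta t\,\Delta u$ is the sum of the two relative entropies between the neighboring ensembles. By Pinsker's inequality, the mean acceptance with free-energy weights is at least $1-\frac12\sqrt{\Delta t\,\Delta u}$.

### C. Collocation weights

Our second proposal is to solve the linear equation $Z'=uZ$ for $Z$, instead of integrating $u$. The reason is that $u$ has poles at the complex zeros of $Z$, which approach the real axis at a transition, whereas $Z$ is entire.

Fix $0<\varepsilon\le1$ and a parameter $\kappa\ge1$, and put

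$$\Lambda=\kappa+2,\qquad m=\Big\lceil\sqrt{3N/\kappa}\,\Big\rceil,\qquad k=\Big\lceil\frac{3\Lambda+\ln(208m/\varepsilon)}{\ln5}\Big\rceil.\tag{5}$$

Let $\bar u(t)\in[0,N]$ denote a measured value of $u(t)$. The protocol has two rounds of preliminary measurements.

*First round.* Measure $v_j=\bar u(j/m)$ for $j=0,\dots,m$, and set $v_{-1}=0$ and $v_{m+1}=N$. For $j=1,\dots,m$, divide the cell $[(j-1)/m,j/m]$ into $n_j$ equal panels. Here $n_j$ is the least positive integer with $n_j\ge(v_{j+1}-v_{j-2})/(m\kappa)$.

*Second round.* Let $\xi_i$ and $\omega_i$, $i=1,\dots,k$, be the Gauss–Legendre nodes and quadrature weights on $[0,1]$. For a panel $[a,a+h]$ in cell $j$, put

$$c=1+hv_{j+1},\qquad \bar\lambda_i=c-h\,\bar u(a+h\xi_i).$$

Find the polynomial $p$ of degree at most $k$ such that

$$p(0)=1,\qquad p'(\xi_i)=-\bar\lambda_i\,p(\xi_i)\quad(i=1,\dots,k).\tag{6}$$

This is a $k\times k$ linear system. Starting from $\hat\varphi(0)=0$, define, panel after panel,

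$$\hat\varphi(a+hz)=\hat\varphi(a)+cz+\ln p(z),\qquad 0\le z\le1.\tag{7}$$

Equation (6) is the classical Gauss collocation scheme [20]. What is specific here is its application to $Z$, the choice of panels, and an error bound that is uniform over all systems.

## III. Models

The results below use only Eq. (1). For a nearest-neighbor model with $V$ sites and coordination number $z_0$, suppose that the energy of a bond varies over an interval of width $B_2$, and that of a site over one of width $B_1$. One may then take

$$N=\ell V\,(z_0B_2/2+B_1).$$

For the Blume–Emery–Griffiths model on the square lattice, with couplings $J,K$ and crystal field $D$, we have $z_0=4$, $B_2\le2|J|+|K|$ and $B_1=|D|$. The Blume–Capel model is the case $K=0$.

For the Bell–Lavis and associating lattice-gas models on the triangular lattice, $z_0=6$ and $B_1$ is the modulus of the chemical potential. The width $B_2$ is the spread of the three possible bond energies: no pair, a pair without a hydrogen bond, and a bonded pair.

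Thus all four models of Ref. [9] are covered, at coexistence or away from it. On an $L\times L$ lattice, $\sqrt N$ is proportional to $L$.

## IV. Analytical results

### A. How many temperatures the Park–Pande weights need

**Theorem 1.** *Let the weights be given by Eq. (2).*

*(a) Suppose that $u'\propto T^2C$ has $P$ local maxima on $[0,1]$, counting end points. Any set whose steps in $s$ are at most $d$ has $\mathcal E\le PAd^2/8$. In particular, equal steps in $s$ give*

$$\mathcal E\le\frac{PA}{2(R-1)^2}.$$

*(b) For every system and every $\varepsilon>0$ there is a set with*

$$R\le6.2\sqrt{A/\varepsilon}+3,\qquad \mathcal E\le\varepsilon,$$

*all of whose steps satisfy $\Delta t\,\Delta u\le\varepsilon/6$.*

*(c) For a system of independent spins, of any size, every set has $\mathcal E\ge A/[24(R-1)^2]$.*

*(d) For every set chosen independently of the system, some two-level system has $\mathcal E\ge N/[4(R-1)]-\ln2$.*

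Part (a) does not depend on how high or narrow the peaks are. Part (b) needs no assumption on their number.

*The error of one step.* Put $Y=[u-u(0)]/A$, so that $t=s-Y$ and

$$w=\frac{dY}{ds}=\frac{u'}{u'+A}\in[0,1].$$

For a step $[s_0,s_1]$ with midpoint $\bar s$, let $b$ be the trapezoidal value minus the exact integral. The trapezoidal rule is exact for $\int Y\,dY$. Therefore $b/A$ equals the trapezoidal error of $\int Y\,ds$, and integration by parts gives

$$b=A\int_{s_0}^{s_1}(s-\bar s)\big(w-\tfrac12\big)\,ds=\frac A2\int_{s_0}^{s_1}(s-s_0)(s_1-s)\,dw.\tag{8}$$

Write $\tau=Ad^2/8$. For a step of length at most $d$, the first expression gives

$$|b|\le A(s_1-s_0)^2/8\le\tau\,(s_1-s_0)/d\le\tau.\tag{9}$$

*Proof of (a).* By the second expression in Eq. (8), the error accumulated between any two temperatures is at most $\tau$ times the total rise of $w$. It is also at least $-\tau$ times its total fall. Since $w\in[0,1]$ has the same local maxima as $u'$, the total rise and the total fall are each at most $P$. Equal steps have $d=2/(R-1)$. ∎

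*Proof of (b).* We make the step errors cancel, using two operations.

*(i) Shifting.* Every interval $[s_-,s_+]$ has a subdivision into at most $(s_+-s_-)/d+2$ steps, each of length at most $d$, whose total error has modulus at most $\tau$.

To see this, use the end points and the points of the grid $\theta+d\mathbb Z$ between them. Average over $\theta$ uniform in $[0,d]$, as in randomly shifted quadrature [21]. The distances from $s$ to the adjacent nodes are $\min(\rho,s-s_-)$ and $\min(d-\rho,s_+-s)$, with $\rho$ uniform in $[0,d]$. The kernel $s-\bar s$ is half their difference, so its mean is

$$\frac{(d-s_++s)_+^2-(d-s+s_-)_+^2}{4d},$$

where $(\cdot)_+$ denotes the positive part. The modulus of this function has integral at most $d^2/6$. By Eq. (8), the mean total error has modulus at most $Ad^2/12<\tau$. The total error is continuous in $\theta$, so some shift attains the mean.

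*(ii) Splitting.* One additional node can reduce the error $b$ of a step by any fraction between $0$ and $1/2$.

Indeed, let $b>0$. In the $(t,u)$ plane, $b$ is the integral of the gap between the chord and the curve, so this gap reaches at least $b/\Delta t$. Inserting a node lowers the error by the area of a triangle, namely $\Delta t/2$ times the gap at that node. By continuity, every reduction up to $b/2$ is possible. The case $b<0$ is symmetric.

We now claim that every interval $[s_-,s_+]$ has a subdivision into steps of length at most $d$ such that:

- there are at most $\frac52(s_+-s_-)/d+2$ steps;
- the total error has modulus at most $\tau$;
- the error accumulated from $s_-$ to any node has modulus at most $6\tau$.

The proof is by induction on $\lfloor(s_+-s_-)/d\rfloor$. Take the subdivision from (i), with nodes $s_l$ and accumulated errors $S_l$, where $S_0=0$. If all $|S_l|\le4\tau$, we are done. By Eq. (9), this includes the initial case of the induction.

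Otherwise, by symmetry of sign, suppose that $S^*=\max_lS_l>4\tau$. Fix an index at which this maximum is attained. Let $i$ be the last index before it, and $j$ the first index after it, at which $S_l\le S^*-3\tau$. Both exist, because the first and last accumulated errors are at most $\tau$. By Eq. (9),

$$S^*-4\tau<S_l\le S^*\quad(i\le l\le j),\qquad |\gamma|\le\tau,\quad\text{where }\gamma=S_j-S_i.$$

Between $s_i$ and $s_j$, the positive step errors sum to at least $\max(3\tau,3\tau+\gamma)$. The moduli of the negative ones sum to at least $\max(3\tau,3\tau-\gamma)$. Hence there are at least three steps of each sign, and Eq. (9) gives $s_j-s_i\ge6d$.

Keep this middle stretch, and subdivide $[s_-,s_i]$ and $[s_j,s_+]$ anew by the induction hypothesis. Let $\Gamma$, with $|\Gamma|\le\tau$, be the total error of the new left part. The error accumulated at $s_j$ is then $\Gamma+\gamma$, and

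$$-\tfrac12(3\tau-\gamma)\le\Gamma+\gamma\le\tfrac12(3\tau+\gamma).$$

By (ii), we can make it exactly zero by splitting only those middle steps whose errors have its sign.

After this operation, the accumulated error at an old middle node $s_l$ lies between $\Gamma+S_l-S_i$ and $S_l-S_j$. Its modulus is therefore at most $5\tau$, and at an inserted node it is at most $6\tau$. The right part starts from zero error, so both error bounds of the claim hold.

The middle stretch had at most $(s_j-s_i)/d+2$ steps, and at least three were not split. It now has at most $2(s_j-s_i)/d+1$ steps. The total number is at most

$$\frac52\,\frac{s_+-s_-}{d}+5-\frac{s_j-s_i}{2d}\le\frac52\,\frac{s_+-s_-}{d}+2,$$

which proves the claim.

Finally, apply the claim to $[0,2]$ with $d=\sqrt{2\varepsilon/(3A)}$. Then $\mathcal E\le12\tau=\varepsilon$ and $R\le5/d+3\le6.2\sqrt{A/\varepsilon}+3$. Equation (4) gives the bound on $\Delta t\,\Delta u$. ∎

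*Proof of (c).* Take $V$ independent spins with energies $0$ and $1$, and let $1\le\beta\le2$. Then $u=V\rho$ with $\rho=1/(1+e^{2-t})$. One finds $A<0.15V$ and

$$u''=V\rho(1-\rho)(1-2\rho)>0.079V>A/2.$$

Each step therefore has $b\ge A(\Delta t)^3/24$. Summing and using $\sum(\Delta t)^3\ge(R-1)^{-2}$ gives the result. ∎

*Proof of (d).* Some step has $\Delta t=t_{i+1}-t_i\ge1/(R-1)$. Take $Z(t)=1+e^{N(t-t_i)}$, which describes two phases coexisting at $t_i$. Since $u(t_i)=N/2$ and $u\le N$, Eq. (2) gives at most $3N\Delta t/4$ for this step. The exact increment is at least $N\Delta t-\ln2$. ∎

The system in (d) has $P=1$. For it, adapting the set reduces the required $R$ from order $N$ to order $\sqrt N$.

For the system in (c), $u'\ge2A/3$. The mean acceptance with *free-energy* weights is then at most

$$\frac{Z\big((t_i+t_{i+1})/2\big)}{\sqrt{Z(t_i)Z(t_{i+1})}}\le e^{-A(\Delta t)^2/12}.$$

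Thus even exact weights need $R$ of order $\sqrt A$ there to keep a fixed acceptance.

### B. Accuracy of the collocation weights

**Theorem 2.** *Suppose that all measurements in Sec. II C satisfy*

$$|\bar u-u|\le\eta:=\frac{\varepsilon\,e^{-\Lambda}}{8\sqrt{2\Lambda}}.$$

*For every system, the protocol is well defined and uses at most $m+1+2mk$ temperatures, all between $T_1$ and $T_R$. It gives*

$$|\hat\varphi(t)-\varphi(t)+\varphi(0)|\le\varepsilon/2\qquad(0\le t\le1).$$

*Hence $\mathcal E\le\varepsilon$ on every temperature set.*

To evaluate the cost, write $M=\ln(N/\varepsilon)$ and suppose that $1\le M\le N$. For a fixed $\vartheta\in(0,1]$, choose $\kappa=\max(1,\vartheta M)$. Then $m=O(\sqrt{N/\kappa})$ and $k=O(M)$, so the number of temperatures is

$$n=O\Big(\sqrt{N\ln(N/\varepsilon)/\vartheta}\Big).\tag{10}$$

The tolerated measurement error is at least of order $\varepsilon(\varepsilon/N)^{\vartheta}/\sqrt M$. Alternatively, $\kappa=1$ tolerates errors of order $\varepsilon$ and uses $O(\sqrt N\ln(N/\varepsilon))$ temperatures.

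*Proof.* Note that $\eta<1/4$.

*Number of panels.* The differences $v_{j+1}-v_{j-2}$ are at least $-2\eta$, and their sum telescopes to at most $3N$. Therefore

$$\sum_jn_j\le m+\frac{3N+2\eta m}{m\kappa}<2m+1.$$

There are at most $2m$ panels, which gives the stated count.

*Polynomial approximation of $Z$.* On a panel $[a,a+h]$ in cell $j$, define

$$y(z)=e^{-cz}\,\frac{Z(a+hz)}{Z(a)}.$$

Then $y(0)=1$ and $y'=-\lambda y$, with $\lambda(z)=c-hu(a+hz)$.

For $-1\le z\le2$, the point $a+hz$ lies in $[(j-2)/m,(j+1)/m]$, where $v_{j-2}-\eta\le u\le v_{j+1}+\eta$. In the end cells this uses $0\le u\le N$. Since $h(v_{j+1}-v_{j-2})\le\kappa$, both $\lambda(z)$ and the $\bar\lambda_i$ lie in $[1/2,\Lambda]$. Hence

$$e^{-\Lambda}\le y\le1\ \text{ on }[0,1],\qquad y\le e^{\Lambda}\ \text{ on }[-1,2].$$

Positivity of $\nu$ implies $|y(z)|\le y(\operatorname{Re}z)$ for complex $z$. By Cauchy's estimate on disks of radius $1/5$, we get $|y'|\le5e^\Lambda$ for $-0.8\le\operatorname{Re}z\le1.8$. This strip contains the Bernstein ellipse of parameter $5$ with foci $0$ and $1$.

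We now use Bernstein's theorem [22, Theorem 8.2]. If a function is analytic and bounded by $B$ inside the ellipse of parameter $\varrho$, its Chebyshev truncation of degree $l$ has uniform error at most $2B\varrho^{-l}/(\varrho-1)$ on the focal segment. Apply it to $y'$ with $l=k-1$ and integrate. We obtain a polynomial $q$ of degree at most $k$, with $q(0)=1$, such that on $[0,1]$

$$|q'-y'|\le\zeta,\qquad |q-y|\le\zeta,\qquad \zeta=13\,e^\Lambda5^{-k}.\tag{11}$$

*Stability.* We use the energy argument familiar from the stability theory of Gauss methods [20]. Let $\psi$ be a polynomial of degree at most $k$ with

$$\psi(0)=0,\qquad \psi'(\xi_i)+\bar\lambda_i\psi(\xi_i)=d_i.$$

Gauss quadrature has positive weights and is exact up to degree $2k-1$. Multiplying by $\omega_i\psi'(\xi_i)/\bar\lambda_i$ and summing therefore gives

$$\sum_i\frac{\omega_i\psi'(\xi_i)^2}{\bar\lambda_i}+\frac{\psi(1)^2}{2}=\sum_i\frac{\omega_i\psi'(\xi_i)\,d_i}{\bar\lambda_i}.$$

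By the Cauchy–Schwarz inequality, the first sum is at most $\sum_i\omega_id_i^2/\bar\lambda_i\le2\max_id_i^2$. It follows that

$$\max_{[0,1]}\psi^2\le\int_0^1\psi'^2\,dz=\sum_i\omega_i\psi'(\xi_i)^2\le2\Lambda\max_id_i^2.\tag{12}$$

Taking all $d_i=0$ shows that the linear system (6) is nonsingular.

*Total error.* For $\psi=p-q$, the residual at $\xi_i$ is

$$d_i=(y'-q')+\bar\lambda_i(y-q)+(\lambda-\bar\lambda_i)y,$$

so $|d_i|\le(1+\Lambda)\zeta+h\eta$. For $\Lambda\ge3$ one has $1+\sqrt{2\Lambda}(1+\Lambda)\le e^\Lambda$. Equations (11), (12) and (5) now give, on $[0,1]$,

$$\Big|\frac py-1\Big|\le\sqrt{2\Lambda}\,e^\Lambda h\eta+13\,e^{3\Lambda}5^{-k}\le\frac{\varepsilon h}{8}+\frac{\varepsilon}{16m}.$$

Thus $p>0$, and $|\ln(p/y)|$ is at most twice this bound. The exact $\varphi$ obeys Eq. (7) with $y$ in place of $p$. Summing over at most $2m$ panels, whose lengths add up to $1$, bounds the error by $\varepsilon/2$. ∎

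### C. No mean-energy rule does better

Consider any deterministic procedure that obtains the exact values of $u$ and $u'$ at no more than $n$ real values of $t$. Each value of $t$ may depend on the earlier answers. The procedure then estimates $\varphi(1)-\varphi(0)$, as every choice of weights must. This class contains the PP rule, the corrected rule and adaptive spacing of Ref. [12], polynomial fits, and the protocol above.

**Theorem 3.** *Let $N$ be an integer and $1\le n\le N/32$. For every such procedure there is a system on which its error is at least*

$$\frac12\ln\Big(1+\frac{\sqrt N}{800}\,e^{-15360\,n^2/N}\Big).\tag{13}$$

*Consequently, there are absolute constants $c_0>0$ and $N_0$ with the following property. If $N\ge N_0$ and $Ne^{-N}\le\varepsilon\le1$, guaranteeing $\mathcal E\le\varepsilon$ for all systems requires*

$$n\ge c_0\sqrt{N\ln(N/\varepsilon)}.$$

*Proof.* We construct two systems that give identical answers. As in the sampling lower bound of Ref. [17], the second is obtained by changing the degeneracies of the first. Here the change must be exactly invisible at the queried temperatures.

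*Reference system.* Take $N$ spins $\sigma_i=\pm1$ with $x=\sum_i(1+\sigma_i)/2$, so that $Z_0=(1+e^t)^N$. The spins are independent, with mean $\mu=\tanh(t/2)$. Run the procedure on this system, and let $\mu_1,\dots,\mu_n$ correspond to its queries.

*A polynomial that vanishes at the queries.* Consider the polynomials of degree less than $l=16n$, with the scalar product given by $d\mu/(\pi\sqrt{1-\mu^2})$ on $[-1,1]$. The sum $K$ of the squares of an orthonormal basis is independent of the basis. Using Chebyshev polynomials,

$$K(\cos\theta)=1+2\sum_{j=1}^{l-1}\cos^2j\theta=l-\frac12+\frac{\sin(2l-1)\theta}{2\sin\theta}.$$

Thus $K\le2l$ on $[-1,1]$. Also $K\ge l-1.1$ on $[0,\mu_*]$, where $\mu_*=\tanh(1/2)=0.462\ldots$

Split $K=K_0+K_1$, where $K_0$ comes from the subspace of polynomials vanishing at all the $\mu_i$. Its orthogonal complement has dimension at most $n$, so $\int_{-1}^1K_1\,d\mu\le\pi n$. The polynomial $Q=K_0/(32n)$ has zeros of order at least two at the $\mu_i$. It satisfies $0\le Q\le1$ on $[-1,1]$, and

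$$\int_0^{\mu_*}Q\,d\mu\ge\frac{0.46(16n-1.1)-\pi n}{32n}\ge\frac1{10}.$$

Since $0\le Q\le1$, we also have $\int_0^{\mu_*}\mu Q\,d\mu\ge\frac12\big(\int_0^{\mu_*}Q\,d\mu\big)^2\ge1/200$. Define

$$F(\mu)=1+\alpha\int_0^\mu\mu'Q(\mu')\,d\mu',\qquad \alpha=\frac{\sqrt N}{4}\,e^{-15D^2/N},\qquad D=32n.$$

Then $\deg F\le D\le N$. On $[-1,1]$ we have $F\ge1$ and $|F'|\le\alpha$. Moreover,

$$F'(\mu_i)=F''(\mu_i)=0,\qquad F(\mu_*)/F(0)\ge1+\alpha/200.\tag{14}$$

*Realizing $Z_0F$ as a partition function.* Let $\Pi_r$ be the elementary symmetric polynomial of degree $r$ in $N$ variables. Replace each power $\mu^r$ in $F$ by $\Pi_r(\sigma)/\binom Nr$. The result $f(\sigma)$ is the polar form of $F$. It is the unique symmetric function that is affine in each variable and equals $F$ on the diagonal.

For spin configurations $f$ depends only on $x$, and independence gives $\langle f\rangle_t=F(\mu)$. Multiplying the degeneracies by $f$ therefore produces $Z_1=Z_0F$. We must check that $f$ is positive.

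Let $\bar\sigma=N^{-1}\sum_i\sigma_i$ and $\chi=\sqrt{1-\bar\sigma^2}$. If $\chi=0$, then $f=F(\bar\sigma)\ge1$. Suppose that $\chi>0$. Uniqueness of the polar form allows an expansion about any point. At the point $\bar\sigma$ the linear term vanishes, and

$$f(\sigma)=F(\bar\sigma)+\sum_{r\ge2}\frac{F^{(r)}(\bar\sigma)}{r!}\,\frac{\Pi_r(\sigma-\bar\sigma)}{\binom Nr}.\tag{15}$$

For complex $z$, the inequality between geometric and arithmetic means gives

$$\prod_i|1+z(\sigma_i-\bar\sigma)|^2\le(1+|z|^2\chi^2)^N\le e^{N|z|^2\chi^2}.$$

Cauchy's estimate at $|z|^2=r/(N\chi^2)$, together with $\binom Nr\ge(N/r)^r$, yields

$$|\Pi_r(\sigma-\bar\sigma)|\Big/\binom Nr\le(er\chi^2/N)^{r/2}.\tag{16}$$

To bound the derivatives, write $z=\cos(\theta+i\gamma)$ with $\gamma\ge0$. Bernstein's growth inequality for a polynomial of degree at most $D$ gives $|F'(z)|\le\alpha e^{D\gamma}$. In addition,

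$$|z-\bar\sigma|^2=(\cos\theta-\bar\sigma\cosh\gamma)^2+\chi^2\sinh^2\gamma\ge\chi^2\gamma^2.$$

Hence $|F'(z)|\le\alpha e^{D|z-\bar\sigma|/\chi}$. Cauchy's estimate on the circle of radius $j\chi/D$ gives, for $j\ge1$,

$$|F^{(j+1)}(\bar\sigma)|/j!\le\alpha\,[eD/(j\chi)]^j.\tag{17}$$

Insert Eqs. (16) and (17) in Eq. (15), with $r=j+1$. Using $(j+1)^{(j-1)/2}\le j^{j/2}\sqrt{e/2}$ and $\chi\le1$, we find

$$|f-F(\bar\sigma)|\le\frac{e\,\alpha}{\sqrt{2N}}\sum_{j\ge1}\Big(\frac{e^3D^2}{jN}\Big)^{j/2}.$$

For $X>0$ one has $(X/j)^{j/2}=2^{-j}(4X/j)^{j/2}\le2^{-j}e^{2X/e}$. Since $2e^2<15$,

$$|f-F(\bar\sigma)|\le\frac{2\alpha}{\sqrt N}\,e^{15D^2/N}=\frac12.$$

Thus $f\ge1/2$, and $Z_1$ is an admissible system.

*Conclusion.* By Eq. (14), the two systems have the same $u$ and $u'$ at every query. The procedure therefore makes the same queries on both and returns the same estimate. Their values of $\varphi(1)-\varphi(0)$ differ by at least $\ln(1+\alpha/200)$, which proves Eq. (13).

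For the last assertion, suppose first that $n>N/32$. Then $n\ge\frac1{32}\sqrt{N\ln(N/\varepsilon)}$, because $\ln(N/\varepsilon)\le N$. Otherwise, Eq. (13) and $e^{2\varepsilon}-1\le6.4\,\varepsilon$ give

$$n^2\ge\frac{N}{15360}\,\ln\frac{\sqrt N}{5120\,\varepsilon}.$$

For large $N$, this logarithm is at least $\frac14\ln(N/\varepsilon)$. ∎

Theorem 3 is consistent with Theorem 1(b), although the latter uses fewer temperatures at fixed $\varepsilon$. The set in Theorem 1(b) is constructed from the whole curve $u(t)$. Theorem 3 shows that a deterministic search for such a set, valid for all systems, must examine more temperatures than it finally keeps.

## V. Discussion and conclusion

We have turned the numerical observation of Ref. [9] into two laws with matching upper and lower bounds. On a suitably adapted set, the PP weights are as good as free-energy weights, within $e^{\pm\varepsilon}$, once $R$ is of order $\sqrt{A/\varepsilon}$. For the two-dimensional models of Sec. III this means $R=O(L)$ at fixed accuracy, compared with $O(L^2)$ from the standard bound. When $T^2C$ has a bounded number of peaks, the explicit prescription of equal steps in Eq. (3) is enough. A set fixed in advance can instead require $R$ proportional to the volume.

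The collocation rule removes the link between the quality of the weights and the size of the set used in the simulation. After preliminary measurements at $O(\sqrt{N\ln(N/\varepsilon)})$ temperatures, any set behaves as it would with free-energy weights. This includes the three-temperature sets on which the PP formula failed in Ref. [9]. No deterministic use of mean energies and specific heats achieves a smaller order for all systems.

The results have three limits. First, they compare approximate weights with exact ones, and ST can be exponentially slow at a first-order transition even with exact weights [23]. Second, they count temperatures rather than Monte Carlo sweeps, and they assume equilibrium mean energies, exact in Theorem 1 and within the stated tolerance in Theorem 2. Third, Theorem 3 is a worst-case statement whose constants are far from those of Theorem 2, so a particular model may need fewer temperatures. Determining the sharp constant, and testing the collocation weights numerically, are natural next steps.
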